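# The classification of 3-transposition groups generated by σ-involutions of $c=4/5$ Virasoro vectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lam and Yamauchi proved that the σ-involutions of extendable $c=4/5$ Virasoro vectors in a vertex operator algebra of OZ-type generate a 3-transposition group. We determine, modulo the centre, exactly which groups occur. We assume neither unitarity nor simplicity. Every configuration on our list is realized as the set of all such vectors in a simple vertex operator algebra.

## 1. Introduction

Let $V=\bigoplus_{n\ge0}V_n$ be a complex vertex operator algebra (VOA) of OZ-type, that is, $V_0=\mathbb C\mathbf 1$ and $V_1=0$. A simple Virasoro vector $e$ of central charge $4/5$ is *extendable* if it is the conformal vector of a subVOA $\mathcal W_e\cong L(\frac45,0)\oplus L(\frac45,3)$. It is of *σ-type* if $V$ is a sum of copies of the two $\mathcal W_e$-modules
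$$W[0]=L(\tfrac45,0)\oplus L(\tfrac45,3),\qquad W[\tfrac25]=L(\tfrac45,\tfrac25)\oplus L(\tfrac45,\tfrac75).$$
In that case $V$ has an automorphism $\sigma_e$ acting as $+1$ on the Virasoro summands of highest weight $0$ or $\frac75$, and as $-1$ on the others [Mi]. Let $\mathcal E(V)$ be the set of extendable $c=4/5$ Virasoro vectors of σ-type.

### Previous results

Following an idea of Matsuo [Ma], Lam and Yamauchi [LY] proved that the $\sigma_e$ generate a 3-transposition group. They gave examples in lattice orbifolds, including ${}^+\Omega^-(8,3)$ for the Coxeter–Todd lattice. The full automorphism group of that orbifold was determined in [CLS].

For Ising vectors ($c=1/2$), the analogous groups were classified by Matsuo [Ma] assuming unitarity, and by Jiang, Lam and Yamauchi [JLY] in general. For $c=4/5$, Yamauchi's survey [Y, §5.2] states that the classification is open, and I know of no later solution.

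The strongest further restriction I know requires unitarity. Matsuo's eigenvalue test then says that the non-commuting graph has least eigenvalue at least $-10$. By the spectra of Hall and Shpectorov [HS], this test still allows all groups $3^{\bullet h}{:}2$ and $2^{\bullet2}{:}S_n$, as well as $Sp_8(2)$, $O_{10}^+(2)$ and $SU_5(2)$.

### The new result

Put $e\circ f=\sigma_ef$. Call $S\subseteq\mathcal E(V)$ *closed* if $S\circ S\subseteq S$, and put $G(S)=\langle\sigma_e:e\in S\rangle$. Any subset generates the same group as its closure. A nonempty closed set is *connected* if it is not a union of two nonempty mutually orthogonal subsets.

The map $e\mapsto\sigma_e$ is injective [LY, §3], so $G(S)/Z(G(S))$ is the permutation group induced on $S$. It therefore suffices to classify the structures $(S,\circ)$.

A *root system over $\mathbb F_3$* is a set $\Phi$ of vectors of norm $(\alpha,\alpha)=2$ in a finite-dimensional, possibly degenerate, orthogonal $\mathbb F_3$-space, which is stable under the reflections $s_\alpha x=x-(x,\alpha)\alpha$. Its *points* are the pairs $\pm\alpha$, and the reflections define an operation $\circ$ on them. We use the same symbol for a root system and its set of points. We need three kinds of examples.

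* The root systems $A_n,D_n,E_n$, reduced modulo 3.
* The set $O(M)$ of all norm 2 vectors of a nondegenerate space $M$, for the six spaces in the table below.
* For a root system $R$ with roots $\Phi\subset M$, the system $R[h]$ with roots $\Phi\times\mathbb F_3^h\subset M\perp\mathbb F_3^h$, where the form on $\mathbb F_3^h$ is zero.

| name | $M$ | points | reflection group modulo centre |
|---|---|---|---|
| $K_5$ | dimension 5, $\alpha^\perp$ of type $+$ | 45 | $U_4(2)$ |
| $K_6$ | dimension 6, type $-$ | 126 | $U_4(3).2$ |
| $O_{117}$ | dimension 6, type $+$ | 117 | $L_4(3).2$ |
| $O_{351}$ | dimension 7, $\alpha^\perp$ of type $-$ | 351 | $\Omega_7(3)$ |
| $O_{378}$ | dimension 7, $\alpha^\perp$ of type $+$ | 378 | $\Omega_7(3).2$ |
| $O_{1107}$ | dimension 8, type $-$ | 1107 | $\Omega_8^-(3).2$ |

**Theorem.**

**(A)** *Let $V$ be any VOA of OZ-type. Then $\mathcal E(V)$ is finite, and every connected closed subset of it is isomorphic to one of:*

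1. *$A_1[h]$ with $0\le h\le3$, or $A_n[h]$ with $n\ge2$ and $0\le h\le 2$;*
2. *$R[h]$ with $h\in\{0,1\}$ and $R\in\{D_n\ (n\ge4),E_6,E_7,E_8,K_5,K_6\}$;*
3. *$O_{117}$, $O_{351}$, $O_{378}$ or $O_{1107}$.*

**(B)** *Conversely, every finite orthogonal union of these is isomorphic to the whole of $\mathcal E(V)$ for some simple VOA $V$ of OZ-type.*

In the notation of [HS], cases 1 and 2 give groups of central type $3^{\bullet h}{:}\Gamma$. Here $\Gamma$ is a Weyl group or one of the complex reflection groups $G_{33},G_{34}$.

Of the almost simple groups on Fischer's list, exactly the following occur: the symmetric groups, $O_6^-(2)$, $Sp_6(2)$, $O_8^+(2)$, and the six groups in the table. In particular, no sporadic Fischer group occurs.

The proof uses the weight 3 generators of the $\mathcal W_e$ in two ways. They form a root system modulo 3 (§3). They also produce an extra weight 2 vector for each affine plane in $\mathcal E(V)$, and this vector replaces all positivity arguments (§4).

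## 2. Preliminaries

For $a\in V_d$ write $a(n)=a_{(n+d-1)}$, and put $L(n)=\omega(n)$. The Griess product on $V_2$ is $ab=a(0)b$.

By [Li], $V$ has a unique invariant symmetric bilinear form with $(\mathbf 1|\mathbf 1)=1$. It may be degenerate. If $a\in V_d$ and $L(1)a=0$, then the adjoint of $a(n)$ is $(-1)^da(-n)$. This applies to every $a\in V_2$.

We have $(e|e)=\frac25$ for $e\in\mathcal E(V)$. By [LY, §3], distinct $e,f\in\mathcal E(V)$ satisfy one of the following.

* $e\perp f$: here $(e|f)=0$, $ef=0$ and $e\circ f=f$.
* $e\sim f$: here $(e|f)=\frac1{25}$, $e\circ f=f\circ e$ and $ef=\frac15(e+f-e\circ f)$. The three-element set $\{e,f,e\circ f\}$ is called a *line*.

An element of $\mathcal E(V)$ is thus determined by its inner products with a maximal linearly independent subset of $\mathcal E(V)$. So $\mathcal E(V)$ is finite.

Let $w_e\in V_3$ be the Virasoro primary vector of $\mathcal W_e$ with $w_e(3)w_e=\mathbf 1$. It is unique up to sign, and it determines $e$. Let $X(S)$ be the vertex subalgebra generated by the $\mathcal W_e$ with $e\in S$.

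**Lemma 2.1.** *Let $e\in\mathcal E(V)$ and $w=w_e$.*

(a) *$\ker e(0)$ commutes with $\mathcal W_e$. Hence $L(1)w=0$, and $\sigma_fw=w$ whenever $f\perp e$.*

(b) *For $x\in V_2$ we have $w(0)x=0$ and $ex=\frac15(x-\sigma_ex)+5(e|x)e$. The $\sigma_e$-fixed part of $V_2$ lies in $\mathbb Ce+\ker e(0)$.*

(c) *If $n\in V_3$ satisfies $\sigma_en=n$ and $w(1)n=0$, then $e(0)n\in\mathbb C\,L(-1)e$.*

*Proof.* Write $V$ as a direct sum of graded copies of $W[0]$ and $W[\frac25]$. One summand is $\mathcal W_e$, and all others begin in weight at least 2. Since $\sigma_ew=-w$, the modes of $w$ interchange the two Virasoro constituents of each summand.

(a) The kernel of $e(0)$ is spanned by the vacuum vectors of the copies of $W[0]$. It contains $\omega-e$ and every $f\perp e$.

(b) The space $V_2$ is spanned by $e$ and lowest vectors of summands. The statements are clear on these vectors.

(c) The $\sigma_e$-fixed part of $V_3$ is spanned by $L(-1)e$, vacuum vectors of copies of $W[0]$, and highest weight vectors $v$ of constituents $L(\frac45,\frac75)$. As $w(1)$ preserves each summand, it suffices to show that $w(1)v\ne0$. All matrix coefficients of the primary field $Y(w,z)$ from $L(\frac45,\frac75)$ to $L(\frac45,\frac25)$ are determined by the one between highest weight vectors. If $w(1)v=0$ they all vanish, and $L(\frac45,\frac75)$ is a proper submodule of the irreducible module $W[\frac25]$. ∎

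A *clique* is a nonempty closed set in which $e\sim f$ for all $e\ne f$.

**Lemma 2.2.** *A clique $C$ with $N$ points has nonsingular Gram matrix, and*
$$\sum_{e\in C}e(0)=\frac{N+9}{10}L(0)\quad\text{on }X(C).$$
*If $x\in X(C)_2$ is orthogonal to $C$, then $\sum_{e\in C}\sigma_ex=-9x$.*

*Proof.* The Gram matrix is $\frac1{25}(9I+J)$, where $J$ is the all-ones matrix. As in [Ma], the product formula gives $f\cdot\sum_{e\in C}e=\frac{N+9}5f$ for $f\in C$. By Lemma 2.1(a), $\omega-\frac{10}{N+9}\sum_{e\in C}e$ commutes with $X(C)$. This proves the displayed formula. The last assertion follows from it and Lemma 2.1(b). ∎

A clique is a Hall triple system, and we use the following classical facts [Br; Man, Ch. I]. With a base point $o$, the operation $x+y=o\circ(x\circ y)$ makes it a commutative Moufang loop of exponent 3, whose subloops are the closed subsets containing $o$. A finite loop of this kind is centrally nilpotent, so it has a chain of normal subloops with successive indices 3. It is a group if its order is at most 27.

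Thus a clique has $3^d$ points. For $d\le3$ it is the affine space $\mathbb F_3^d$ with $x\circ y=-x-y$. We call it a *plane* if $d=2$ and a *solid* if $d=3$. If $d\ge4$, the terms of order 9 and 81 in the chain have quotient $\mathbb F_3^2$, so some plane lies in two different solids.

## 3. The weight 3 vectors form a root system modulo 3

Call $\pm w_e$ the *roots over $e$*, and put $s_{\pm w_e}=\sigma_e$. Automorphisms of $V$ permute the roots.

For roots $\alpha,\beta$ over $e,f$, define an integer $\langle\alpha,\beta\rangle$ as follows. Put $\langle\alpha,\pm\alpha\rangle=\pm2$, and put $\langle\alpha,\beta\rangle=0$ if $e\perp f$. If $e\sim f$, then $s_\alpha\beta$ and $s_\beta\alpha$ both lie over $e\circ f$, and we define the sign $\langle\alpha,\beta\rangle$ by
$$s_\alpha\beta=-\langle\alpha,\beta\rangle\,s_\beta\alpha .$$
This pairing is symmetric, odd in each variable, and invariant under $\operatorname{Aut}V$.

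**Proposition 3.1.** *For all roots $\alpha,\beta,\gamma$,*
$$\langle s_\alpha\beta,\gamma\rangle\equiv\langle\beta,\gamma\rangle-\langle\alpha,\beta\rangle\langle\alpha,\gamma\rangle\pmod 3 .$$

*Proof.* This is clear if $\beta=\pm\alpha$, and it follows from Lemma 2.1(a) if $\langle\alpha,\beta\rangle=0$. So, changing a sign if necessary, assume $\langle\alpha,\beta\rangle=-1$.

Put $\delta=-s_\alpha\beta=-s_\beta\alpha$. The roots $\alpha,\beta,\delta$ have mutual pairings $-1$, and the involution of any one of them sends a second to the negative of the third. We must prove
$$\langle\alpha,\gamma\rangle+\langle\beta,\gamma\rangle+\langle\delta,\gamma\rangle\equiv0\pmod3.\tag{3.1}$$

This is clear if $\gamma\in\pm\{\alpha,\beta,\delta\}$. If one term vanishes, say the first, then $\langle\beta,\gamma\rangle=\langle s_\alpha\beta,s_\alpha\gamma\rangle=-\langle\delta,\gamma\rangle$, and (3.1) holds.

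In the remaining case, the involutions $a=s_\alpha$, $b=s_\beta$, $c=s_\gamma$ satisfy
$$(ab)^3=(bc)^3=(ca)^3=(abac)^3=1.$$
These relations define the group $3^{1+2}{:}2$ (see [Y, §2]). Hence the even words in $a,b,c$ form a normal 3-subgroup $T$ of $\langle a,b,c\rangle$.

The orbit $O=T\alpha$ has odd size, so it is disjoint from the orbit $-O$. It contains $ab\alpha=\beta$, $ba\alpha=\delta$ and $ac\alpha=\pm\gamma$. For $\mu\in O$, the involution $s_\mu$ normalizes $T$ and negates $\mu$, so $s_\mu O=-O$. If $\mu,\mu'\in O$ lie over points on a line, then $s_\mu\mu'$ and $s_{\mu'}\mu$ both lie in $-O$ and hence are equal. So the sum in (3.1) is $\pm3$. ∎

**Corollary 3.2.** *Let $C=\{e_x:x\in\mathbb F_3^d\}$ be a plane or a solid. Then $G(C)$ acts on $X(C)$ through the group of maps $y\mapsto x\pm y$ of $\mathbb F_3^d$.*

*Proof.* Choose roots $w_x$ over $e_x$ with $\langle w_0,w_x\rangle=-1$ for $x\neq0$. Then $w_0,w_x,w_{-x}$ is a triple $\alpha,\beta,\delta$ as above. Three signs with sum divisible by 3 are equal, so (3.1) gives $\langle w_x,w_y\rangle=-1$ for all $x\ne y$. Hence $\sigma_{e_x}w_y=-w_{-x-y}$ for all $x,y$. ∎

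## 4. An extra vector attached to a plane

For $a,b\in V_2$, skew-symmetry allows us to define
$$a\wedge b=\tfrac12\bigl(a(-1)b-b(-1)a\bigr)=a(-1)b-\tfrac12L(-1)(ab)\in V_3 .$$

**Lemma 4.1.** *For $a,b,c,d\in V_2$ we have $L(1)(a\wedge b)=0$ and*
$$(a\wedge b\,|\,c\wedge d)=(ac|bd)-(ad|bc).$$
*For a line $\{e,f,g\}$ we have $e\wedge f=f\wedge g=g\wedge e$.*

*Proof.* The vector $L(1)a(-1)b=2ab$ is symmetric in $a$ and $b$, which gives the first claim.

The commutator formula gives $[a(1),c(-1)]=[a(0),c(0)]+(ac)(0)$. Since $a(1)d=0$, we obtain
$$(a(-1)b\,|\,c(-1)d)=(ab|cd)-(ad|bc)+(ac|bd).$$
Antisymmetrizing gives the second claim.

Finally, $f+g$ is fixed by $\sigma_e$, so $e\wedge(f+g)=0$ by Lemma 2.1(a),(b). This gives the third claim. ∎

**Lemma 4.2.** *Let $e\in\mathcal E(V)$ and $w=w_e$. The form $\Theta(a,b,c)=(w(1)(a\wedge b)\,|\,c)$ is alternating on $\{a\in V_2:\sigma_ea=-a\}$.*

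*Proof.* Both $w(0)$ and $w(1)$ vanish on $V_2$. Hence $w(1)L(-1)V_2=0$, and $\Theta(a,b,c)=(w(1)a(-1)b|c)$.

We have $w_{(j)}a=0$ for $j\ge2$. By the commutator formula,
$$F(m)=([w(m),a(-m)]b\,|\,c)$$
is therefore a polynomial of degree at most 1 in $m$. Since $F(0)=0$, we get $F(1)=-F(-1)$. Now $F(1)=\Theta(a,b,c)$, while
$$F(-1)=-(a(1)w(-1)b\,|\,c)=(b\,|\,w(1)a(-1)c)=\Theta(a,c,b).$$
So $\Theta$ is antisymmetric in $b,c$. It is antisymmetric in $a,b$ by definition. ∎

**Proposition 4.3.** *For every plane $P\subseteq\mathcal E(V)$ there is a nonzero $t\in X(P)_2$ orthogonal to $P$.*

*Proof.* Write $P=\{e_x:x\in\mathbb F_3^2\}$, $w=w_{e_0}$ and $d_x=e_x-e_{-x}$. We regard nonzero determinants over $\mathbb F_3$ as signs. For $z\ne0$, choose $x$ with $\det(x,z)=1$ and put
$$n_z=e_x\wedge e_{x+z}+e_{-x}\wedge e_{-x-z},\qquad t_z=w(1)n_z\in X(P)_2 .$$

By Lemma 4.1, $n_z$ does not depend on $x$, and $n_{-z}=n_z$. The same lemma gives $e_x\wedge e_y+e_{-x}\wedge e_{-y}=\det(x,y)\,n_{y-x}$ for independent $x,y$. Hence
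$$w(1)(d_x\wedge d_y)=\det(x,y)\,(t_{x+y}+t_{x-y}).\tag{4.1}$$

*Step 1: $t_z$ is orthogonal to $P$.* By Lemma 4.2, $(t_{x+y}+t_{x-y}|d_x)=0$. Fix $x$ and let $y$ run through the other three directions. The three equations give $(t_z|d_x)=0$ for $z\ne\pm x$.

Put $\phi(z)=(t_z|d_z)$, so that $\phi(-z)=-\phi(z)$. If $x,y$ are independent and $x+y+z=0$, then (4.1) gives
$$\Theta(d_x,d_y,d_z)=\det(x,y)\,\phi(z).$$
The left side and the determinant are invariant under cyclic permutations of $x,y,z$. So $\phi(x)=\phi(y)$ for all independent $x,y$. Replacing $y$ by $-y$ shows that $\phi=0$.

Thus $t_z$ is orthogonal to every $d_x$. Since $\sigma_{e_0}t_z=-t_z$, we get $(t_z|e_x)=\frac12(t_z|d_x)=0$.

*Step 2: $t_z\neq0$ for $z=(0,1)$.* Write $e_{ij}$ for $e_{(i,j)}$, and put
$$m_i=e_{i0}\wedge e_{i1},\qquad\Lambda_i=\sum_je_{ij}(0),\qquad n=n_z=m_1-m_2 .$$
Lemma 4.1 and the Gram matrix $\frac1{25}(9I+J)$ give
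$$p:=(m_i|m_i)=\frac4{25}-\frac{28}{625}=\frac{72}{625},$$
$$q:=(m_1|m_2)=(e_{10}e_{20}|e_{11}e_{21})-(e_{10}e_{21}|e_{11}e_{20})=\frac1{625}-\frac{10}{625}=-\frac9{625}.$$

Apply Lemma 2.2 to the three parallel lines and to $P$. This gives $\Lambda_im_i=\frac{18}5m_i$, and $\Lambda_0+\Lambda_1+\Lambda_2=\frac{27}5$ on $X(P)_3$. The $\Lambda_i$ are self-adjoint, so
$$(\Lambda_0m_1|m_2)=\left(\tfrac{27}5-\tfrac{36}5\right)q=-\tfrac95q .$$
The involution $\sigma_{e_{10}}$ negates $m_1$ and interchanges $\Lambda_0$ and $\Lambda_2$. Therefore
$$(\Lambda_0m_1|m_1)=\tfrac12\left(\tfrac{27}5-\tfrac{18}5\right)p=\tfrac9{10}p,$$
and the same holds for $m_2$. Translation by $z$, an element of $G(P)$, fixes $n$ and permutes the $e_{0j}$ transitively. Hence
$$3\,(e_{00}(0)n|n)=(\Lambda_0n|n)=\tfrac95(p+2q)\ne0 .$$

Suppose $w(1)n=0$. As $\sigma_{e_{00}}n=n$, Lemma 2.1(c) gives $e_{00}(0)n\in\mathbb C\,L(-1)e_{00}$. This is orthogonal to $n$ because $L(1)n=0$, a contradiction. ∎

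Write $\widehat P=\sum_{e\in P}e$.

**Corollary 4.4.** *Let a plane $P$ lie in a solid $Q$, and let $P',P''$ be the other planes of $Q$ parallel to $P$. Then the one-dimensional space $\mathbb C(\widehat{P'}-\widehat{P''})$ depends only on $P$, not on $Q$.*

*Proof.* Let $C$ be $P$ or $Q$. By Corollary 3.2, $\sum_{e\in C}\sigma_e$ acts on $X(C)$ as $|C|\,\sigma_{e_0}\Pi$, where $\Pi$ is the projection onto the translation-invariant vectors.

For $C=Q$ this operator has eigenvalues in $\{0,\pm27\}$. So Lemma 2.2 gives $X(Q)_2=\operatorname{span}Q$.

For $C=P$, Lemma 2.2 shows that the vector $t$ of Proposition 4.3 is negated by $\sigma_e$ for every $e\in P$. Since $Q$ is linearly independent, the only vectors of $\operatorname{span}Q$ with this property are the multiples of $\widehat{P'}-\widehat{P''}$. Hence $\mathbb C(\widehat{P'}-\widehat{P''})=\mathbb Ct$. ∎

Let $S$ be a closed set and $R$ a root system. A *cover* $\pi:S\to R$ is a surjection onto the points of $R$ which preserves $\circ$ and satisfies $e\perp f\iff\pi e\perp\pi f$. The preimage of a point or of a line is a clique.

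**Corollary 4.5.** (a) *A clique has at most 27 points.*

(b) *No closed subset of $\mathcal E(V)$ covers $D_4$ with fibres of size 9.*

*Proof.* (a) In a larger clique, some plane lies in two different solids. These meet only in that plane, so Corollary 4.4 contradicts the linear independence of the clique.

(b) The 12 points of $D_4$ form three classes, each of four mutually orthogonal points. Points in different classes are not orthogonal, and each line meets each class.

Fix a point $a$ of the first class. Let $\{a,b_i,c_i\}$, $1\le i\le4$, be the lines through it, with all $b_i$ in the second class. Let $v_i$ be the sum of the fibre over $b_i$ minus the sum of the fibre over $c_i$.

A fibre sum has norm $\frac{162}{25}$. Two different fibre sums have inner product $0$ within a class and $\frac{81}{25}$ otherwise. Thus
$$(v_i|v_i)=\tfrac{162}{25},\qquad(v_i|v_j)=-\tfrac{162}{25}\quad(i\ne j).$$
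The $v_i$ are proportional by Corollary 4.4, so $v_i=-v_j$ for all $i\ne j$. This is impossible for four nonzero vectors. ∎

## 5. Proof of (A)

The next lemma belongs to the classical theory of reflection groups over $\mathbb F_3$; compare [CH]. We give a direct proof.

**Lemma 5.1.** *Let $\Phi$ be a connected root system spanning a nondegenerate $\mathbb F_3$-space $M$. Then either its set of points is isomorphic to that of $A_n$, $D_n$ or $E_n$, or $\Phi=O(M)$ and $\alpha^\perp$ has Witt index at least 2 for $\alpha\in\Phi$.*

*Proof.* Lift the form on $\Phi$ to integers $[\alpha,\beta]$, equal to $\pm2$ if $\beta=\pm\alpha$ and lying in $\{0,\pm1\}$ otherwise.

Suppose first that $[s_\alpha\beta,\gamma]=[\beta,\gamma]-[\alpha,\beta][\alpha,\gamma]$ always holds in $\mathbb Z$. Then $\Phi$ embeds in $\mathbb R^\Phi/\operatorname{rad}[\ ,\ ]$ as a finite, irreducible, simply laced root system. This is the first alternative.

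Otherwise there are roots $\alpha_0,\beta_0,\delta_0$ with sum zero, and a root $\gamma_0$ having integer pairing $-1$ with all three. Then $r=\beta_0-\alpha_0$ and $s=\gamma_0-\alpha_0$ span a totally isotropic plane in $\alpha_0^\perp$. Applying reflections gives $\alpha_0+\langle r,s\rangle\subseteq\Phi$. Put
$$\Phi_0=\{\alpha\in r^\perp:\alpha+\langle r\rangle\subseteq\Phi\},\qquad\Phi_1=(\Phi\cap r^\perp)\setminus\Phi_0,\qquad U=\operatorname{span}\Phi_0,$$
$$B=\{\beta\in\Phi:(\beta,r)=1\},\qquad D=B-B+\langle r\rangle .$$
Then $\alpha_0,r,s\in U$, and $B\ne\emptyset$ by nondegeneracy.

(i) *$\Phi_1\perp U$.* For $\alpha\in\Phi_0$ and $\gamma\in\Phi\cap r^\perp$ we have $s_\alpha s_{\alpha+jr}\gamma=\gamma-j(\gamma,\alpha)r$. So $(\gamma,\alpha)\ne0$ forces $\gamma\in\Phi_0$.

(ii) *$B+\langle r\rangle$ and $D$ are invariant under translation by $U$.* Indeed, $s_\alpha s_{\alpha+r}\beta\equiv\beta+\alpha\pmod{\langle r\rangle}$ for $\alpha\in\Phi_0$ and $\beta\in B$.

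(iii) *A vector $d\in D$ of norm 2 is congruent modulo $\langle r\rangle$ to a root. Hence $d\in U$ or $d\perp U$.* If $\beta-\beta'$ has norm 2, then $(\beta,\beta')=1$ and $\beta-\beta'=s_{\beta'}\beta$. Now use (i).

(iv) *If $d\in D$ and $(d,s)\ne0$, then $d\in U$.* Choose $i$ with $(d+i\alpha_0,\alpha_0)\ne0$. Then choose $j$ such that $d+i\alpha_0+js$ has norm 2, and apply (ii) and (iii).

Suppose $s\perp U$. Then (iv) gives $s\perp D$, so $(\beta,s)$ is a constant $c$ on $B$. By (i), the nonzero vector $s-cr$ is then orthogonal to all of $\Phi$, which is impossible. So $s\not\perp U$, and (ii) and (iv) give $D=U$.

If some $\gamma\in\Phi_1$ were not orthogonal to some $\beta\in B$, then $\pm\gamma=s_\gamma\beta-\beta$ would lie in $D=U$, contradicting (i). So $\Phi_1$ is orthogonal to all other roots, and it is empty by connectedness.

Hence $M=U+\langle\beta\rangle$ for $\beta\in B$, and $U=r^\perp$. By (iii), $\Phi$ contains every norm 2 vector of $r^\perp$. Each coset of $\langle r\rangle$ in the hyperplane $(x,r)=1$ contains exactly one vector of norm 2, and it is a root by (ii). So $\Phi=O(M)$. ∎

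Let $\zeta=e^{2\pi i/3}$ and $\theta=1-\zeta$. We use the following standard facts.

* The Coxeter–Todd lattice $K$ is a unimodular Hermitian $\mathbb Z[\zeta]$-lattice of rank 6 and minimum 2. Reduction modulo $\theta$ identifies its 126 lines of minimal vectors, with their orthogonality relation, with the points of $K_6$. The reflections in these lines are all the reflections of $G_{34}$. The 45 lines orthogonal to a fixed one give $K_5$ and $G_{33}$ in the same way [CS].
* Each of $G_{33},G_{34}$ has a presentation on reflections with the following relations: the Coxeter relations of a simply laced diagram, and $(abac)^3=1$ for the unique triangle $a,b,c$ of that diagram [Co]. An equivalent form of the last relation appears in [BM].
* The stabilizer of a vector in a finite real or complex reflection group is generated by reflections [St].

**Lemma 5.2.** *Let a closed set $S\subseteq\mathcal E(V)$ cover $R\in\{A_n,D_n,E_n,K_5,K_6\}$. Then $S\cong R[h]$, where $3^h$ is the size of a fibre and $h$ satisfies the bounds in (A).*

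*Proof.* The group $G(S)$ is transitive on the points of $R$, so the fibres are cliques of a common size $3^h$.

If $R=A_1$, apply Corollary 4.5(a). Otherwise the preimage of a line is a clique, so $h\le2$. If $R\ne A_n$, then $R$ contains $D_4$, and $h\le1$ by Corollary 4.5(b). For $K_5$ and $K_6$ we use here that $D_4=O(M)$ for $M$ of dimension 4 and type $+$.

Let $\Gamma$ be the Weyl group of $R$, or $G_{33}$, or $G_{34}$. For each generating reflection, choose an element of $S$ over its point. The corresponding σ-involutions satisfy the Coxeter relations and the triangle relation, because the cover determines the order of each product $\sigma_e\sigma_f$. We obtain a homomorphism $\varphi:\Gamma\to G(S)$ lifting the action of $\Gamma$ on $R$.

Let $\alpha$ be an $\mathbb F_3$-root of one generator, and let $Y$ be the fibre over $\pm\alpha$. Make $Y$ a vector space whose origin $o$ is the chosen element. Then $\varphi(s_\alpha)=\sigma_o$ acts on $Y$ as $-1$.

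We claim that the stabilizer $\Gamma_\alpha$ acts trivially on $Y$. Reflections orthogonal to $\alpha$ do so, and in the real case they generate $\Gamma_\alpha$. In the complex case, $\Gamma_\alpha$ acts on the complex root line by cube roots of unity, so these reflections generate a subgroup of index dividing 3. Moreover, $\Gamma_\alpha$ centralizes $s_\alpha$ and so fixes $o$. Since $|Y|\le3$ in this case, $\Gamma_\alpha$ acts on $Y$ through a group of order at most 2. The claim follows.

We may therefore define $e(g\alpha,y)=\varphi(g)y$ for $g\in\Gamma$ and $y\in Y$. Then $e(-\beta,-y)=e(\beta,y)$, and this gives a bijection from the points of $R[h]$ to $S$. It preserves $\circ$ within a fibre and between orthogonal fibres.

Now let $(\beta,\gamma)=-1$, and write
$$e(\beta,x)\circ e(\gamma,y)=e(\beta+\gamma,f(x,y)).$$
The preimage of this line is an affine space, and the three fibres are affinely embedded in it. So $f$ is an affine map. Since $\sigma_{e(\beta,0)}=\varphi(s_\beta)$, we have $f(0,y)=y$. Symmetrically, $f(x,0)=x$. Thus $f(x,y)=x+y$, which is the rule in $R[h]$. ∎

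*Proof of (A).* Let $S$ be connected and closed. Give the $\mathbb F_3$-space with basis $\{\pm w_e:e\in S\}$ the form $\langle\ ,\ \rangle$ modulo 3, and let $M$ be its quotient by the radical. By Proposition 3.1, the images of the roots form a connected root system $R$ spanning $M$, and $S\to R$ is a cover. Let its fibres have size $3^h$.

By Lemmas 5.1 and 5.2, we may assume that $R=O(M)$ and that $\alpha^\perp$ has Witt index at least 2. Then $R$ contains a plane, so $h\le1$ by Corollary 4.5(a).

Let $m\ge2$ be the Witt index of $M$. Suppose $m+h\ge4$. Then $M$ contains the orthogonal sum of a 4-dimensional space of type $+$ and a totally isotropic space of dimension $2-h$. So $R$ contains $D_4[2-h]$. Its preimage covers $D_4$ with fibres of size 9, contrary to Corollary 4.5(b).

Hence $m+h\le3$. If $m=2$, then $R$ is $K_5$ or $K_6$, and Lemma 5.2 applies. If $m=3$, then $h=0$ and $S\cong R$ is one of the four systems in case 3. ∎

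## 6. Proof of (B)

An extendable vector $e$ in any VOA defines an automorphism $\xi_e$ with $\xi_e^3=1$ [Mi]. It acts trivially on $W[0]$ and $W[\frac25]$. It acts by primitive cube roots of unity on the other irreducible $\mathcal W_e$-modules, whose lowest weights are $\frac23$ and $\frac1{15}$. So $e$ is of σ-type exactly when $\xi_e=1$.

**Lemma 6.1.** *Let $H$ be a finite abelian group of automorphisms of a simple VOA $V$. Then $V^H$ is simple. If $\mathcal W_e\subseteq V^H$ and $e$ is of σ-type on $V^H$, then $\xi_e\in H$. In particular, if $V$ is of OZ-type and $\tau$ is an involution, then*
$$\mathcal E(V^\tau)=\{e\in\mathcal E(V):\tau w_e=w_e\}.$$

*Proof.* By [DM], $V^H$ is simple and the $H$-eigenspaces are irreducible $V^H$-modules. The automorphism $\xi_e$ commutes with $H$ and fixes $V^H$, so it is a scalar on each eigenspace. These scalars are multiplicative, so $\xi_e\in H$. If $|H|=2$, this forces $\xi_e=1$. ∎

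### Lattice orbifolds

Let $L$ be a positive definite even lattice without vectors of norm 2, and let $\nu$ be a fixed-point-free isometry of order 3. The group $\operatorname{Aut}V_L$ is an extension of $O(L)$ by the torus $\operatorname{Hom}(L,\mathbb C^\times)$ [DN]. The lifts $\hat\nu$ of $\nu$ have order 3 and are conjugate under the torus. The VOA $V_L^{\hat\nu}$ is simple and of OZ-type.

A vector $\alpha$ of norm 4 spans a primitive sublattice $A=\mathbb Z\alpha+\mathbb Z\nu\alpha\cong\sqrt2A_2$. Let $t_A$ be $-1$ on $A$ and $+1$ on $A^\perp$. Call $A$ *reflective* if $t_A$ preserves $L$. We use the following results from [LY, §§5.1–5.2].

* $V_A^{\hat\nu}$ has exactly three $c=4/5$ Virasoro vectors. They are extendable, form a line $E(A)$, and span its weight 2 space.
* For $e\in E(A)$, the Heisenberg component of $w_e$ is a nonzero multiple of $\beta(-1)(\nu\beta)(-1)(\nu^2\beta)(-1)\mathbf 1$. Here $\beta$ is the difference of the two simple roots of $A_2$.
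* If $A$ is reflective, then each $e\in E(A)$ is of σ-type on $V_L$, and $\sigma_e$ induces $t_A$.

Let $E(L)$ be the union of the $E(A)$ over all reflective $A$. Put $\mathfrak h=(V_L)_1=\mathbb C\otimes L$.

**Lemma 6.2.** *Suppose $\mathcal W_e\subseteq V_L^{\hat\nu}$.*

(a) *The fixed space of $\xi_e$ in $\mathfrak h$ has codimension at most 12. If the codimension is 12, then $e(0)$ vanishes on this fixed space.*

(b) *If $\xi_e=1$ on $V_L$, then $e\in E(L)$.*

*Proof.* Only the terms $a(-1)b(-1)\mathbf 1$ of $e$ contribute to $e(0)|_{\mathfrak h}$ and to $(\omega|e)$. Such a term contributes a symmetric operator of trace $2(a,b)$ to the first, and $(a,b)$ to the second. So $e(0)|_{\mathfrak h}$ is symmetric of trace $2(\omega|e)=\frac45$.

The operator $e(0)$ is semisimple with nonnegative eigenvalues. These are at least $\frac1{15}$ on the nontrivial eigenspaces of $\xi_e$. This proves (a).

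If $\xi_e=1$, the eigenvalues lie in $\{0,\frac25\}+\mathbb Z_{\ge0}$. So $e(0)$ equals $\frac25$ on a $\nu$-invariant 2-dimensional space $\mathfrak a$, and it vanishes on $\mathfrak a^\perp$. Thus $\mathcal W_e$ commutes with $\mathfrak a^\perp$ and lies in $M_{\mathfrak a}(1)\otimes\mathbb C\{L\cap\mathfrak a\}$.

If $L\cap\mathfrak a$ had no vector of norm 4, the $\hat\nu$-fixed vector $e$ would be $\frac25$ times the conformal vector of $M_{\mathfrak a}(1)$. This contradicts $ee=2e$. So $L\cap\mathfrak a$ is a sublattice $A$ as above, and $e\in E(A)$. The automorphism $\sigma_e$ of $V_L$ induces $t_A$, so $A$ is reflective. ∎

We regard a Hermitian $\mathbb Z[\zeta]$-lattice with form $\mathsf h$ as an even lattice with form $2\operatorname{Re}\mathsf h$ and $\nu=\zeta$. If $\mathsf h$ is integral, every sublattice $A$ is reflective. Put $L_1=(\sqrt8A_2)^7$, which has rank 14 and minimum 16.

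### The systems $R[h]$ with $h\ge1$

Let $L=L_0\perp L_1$. Its rank exceeds 12, so Lemmas 6.1 and 6.2 give $\mathcal E(V_L^{\hat\nu})=E(L)=E(L_0)$. Choose $L_0$ as follows.

* For $R$ of type ADE, take $\mathbb Z[\zeta]\otimes\mathbb ZR=A_2\otimes\mathbb ZR$. Its minimal vectors are the unit multiples of roots [LY, §5.3].
* For $K_6$, take $K$. For $K_5$, take the orthogonal complement of a minimal vector in $K$.
* For $A_n[2]$, take $\{x\in\mathbb Z[\zeta]^{n+1}:\sum x_i\equiv0\bmod\theta\}$. Its minimal vectors are the unit multiples of the vectors $\varepsilon_i-\zeta^k\varepsilon_j$.

For $e\in E(A)$ we have $\sigma_eE(A')=E(t_AA')$. So sending $E(\mathbb Z[\zeta]\alpha)$ to $\pm\alpha\bmod\theta$ defines a cover. Its fibres have size 3 in the first two cases and size 9 in the third. By Lemma 5.2 we obtain every $R[1]$ and every $A_n[2]$. This includes $A_1[3]\cong A_2[2]$.

### The systems $R$ of type ADE

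Take $L=A_2\otimes(\mathbb ZR\perp\sqrt8\,\mathbb Z^7)$ and $V=V_L^{\hat\nu}$, as above. Let $s$ be a Weyl reflection of $A_2$.

Since all lifts of $\nu^{-1}$ are conjugate under the torus, some lift of $s\otimes1$ inverts $\hat\nu$. Its square lies in the group $\operatorname{Hom}(L/(1-\nu)L,\mathbb C^\times)$ of exponent 3. So its cube $\tau$ is an involution with the same properties.

In each $A$, the isometry $s\otimes 1$ interchanges the two $\nu$-orbits of minimal vectors. So $\tau$ acts nontrivially on $E(A)$ and fixes exactly one element $e$. Since $s$ permutes $\beta,\nu\beta,\nu^2\beta$, we have $\tau w_e=w_e$. By Lemma 6.1, the cover $\mathcal E(V)\to R$ restricts to an isomorphism $\mathcal E(V^\tau)\cong R$.

### The system $O_{1107}$

By [LY, §5.5 and Appendix A], $\mathcal E(V_K^{\hat\nu})$ contains a closed set $E(K)\sqcup E'\cong O_{1107}$. The set $E'$ is a regular orbit of $\operatorname{Hom}(K/\theta K,\mathbb C^\times)\cong3^6$. Each $u\in E'$ has Heisenberg component $\frac1{15}\omega_K$.

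Let $S$ be the connected component containing this set, and let $S\to R$ be the cover constructed in §5. Distinct points of $O_{1107}$ are orthogonal to different sets of points, so $O_{1107}$ embeds in $R$. Thus $R$ contains a plane and has at least 1107 points. The proof of (A) then gives $S\cong O_{1107}$.

The conformal vector $\omega_K=\frac1{21}\sum_A\omega_A$ lies in the span of $S$, and $(\omega_K|e)\ne0$ for every $e\in\mathcal E(V_K^{\hat\nu})$. So there is no other component, and
$$\mathcal E(V_K^{\hat\nu})=E(K)\sqcup E'\cong O_{1107}.\tag{6.1}$$

### The system $O_{351}$

Choose $y\in K$ with $(y,y)=8$, and put $\lambda=\theta^{-1}y\in K^*$. Let $\lambda_1$ be a minimal vector of $\sqrt8A_2^*$ in the first summand of $L_1$. These vectors have norms $\frac83$ and $\frac{16}3$. Hence
$$L=(K\perp L_1)+\mathbb Z(\lambda+\lambda_1)$$
is even and $\nu$-invariant, and all its vectors of norm at most 4 lie in $K$.

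Fix a lift $\hat\nu$ to $V_L$ and an element $u\in E'$, and put $\xi=\xi_u\in\operatorname{Aut}V_L$. Since $u(0)=\frac1{15}$ on $\mathbb C\otimes K$, Lemma 6.1 shows that $\xi=\hat\nu^{\pm1}$ on $V_K$. Also $\xi$ is trivial on $V_{L_1}$ and commutes with $\hat\nu$. Let $V=V_L^{\langle\hat\nu,\xi\rangle}$, which contains $V_K^{\hat\nu}$.

Let $e\in\mathcal E(V)$. Lemmas 6.1 and 6.2(a) give $\xi_e\in\langle\xi\rangle$. If $\xi_e=1$, then $e\in E(L)$. Otherwise $e(0)$ vanishes on $\mathbb C\otimes L_1$, so $\mathcal W_e\subseteq V_K^{\hat\nu}$, and $e\in E'$ by (6.1). Therefore
$$\mathcal E(V)=E(L)\sqcup\{e\in E':\xi_e=\xi\}.$$

We count the two parts.

* The sublattice $\mathbb Z[\zeta]\alpha$ is reflective in $L$ exactly when $\mathsf h(\lambda,\alpha)\in\mathbb Z[\zeta]$, that is, when $3\mid(y,\alpha)$. This holds for 216 minimal vectors $\alpha$ [LY, §5.5]. So $|E(L)|=108$.
* Let $\rho$ be a character of $K/\theta K$, extended from $K$ to $L$. Then $\xi_{\rho u}=\rho\xi\rho^{-1}$ differs from $\xi$ by a character of $L$. This character is trivial on $K\perp L_1$ and takes the value $\rho(y)^{\pm1}$ on $\lambda+\lambda_1$. As $y\notin\theta K$, exactly $3^5=243$ elements $e\in E'$ have $\xi_e=\xi$.

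So $|\mathcal E(V)|=351$. The set is connected, because $(e|\omega_A)=\frac1{15}\neq0$ for all $e\in E'$ and all $A$.

The only systems in (A) with 351 points are $A_{26}$ and $O_{351}$. The first has 13 mutually orthogonal points, so it does not embed in $O_{1107}$. Hence $\mathcal E(V)\cong O_{351}$.

### The remaining systems

For simple $V$ and $f\in\mathcal E(V)$, Lemmas 6.1 and 2.1(a) give
$$\mathcal E(V^{\sigma_f})=\{e\in\mathcal E(V):e\perp f\}.$$
Starting from $O_{1107}$, this produces $O_{378}$ and then $O_{117}$. Starting from $O_{351}$, it produces $K_6$ and then $K_5$.

Finally, let $V$ and $V'$ be simple of OZ-type. Then $(V\otimes V')_n=V_n\oplus V_n'$ for $n=2,3$. If $e=e_1+e_2\in\mathcal E(V\otimes V')$, then $ee_i=2e_i$, so one $e_i$ vanishes by Lemma 2.1(b). Since $e(0)w_e=3w_e$, the vector $w_e$ lies in the same factor as $e$. Hence $\mathcal E(V\otimes V')=\mathcal E(V)\sqcup\mathcal E(V')$, and tensor products realize all finite orthogonal unions. This proves (B). ∎
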